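\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gt}{\mathrm{G}_2}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
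\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\textbf{Sharp thresholds and singularities for the\\ harmonic flow of geometric structures}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the harmonic flow of $H$-structures on a closed Riemannian manifold of dimension $n\ge3$, for any proper closed connected subgroup $H\subset\SO(n)$.

We first attach to an $H$-structure a scale-invariant mean oscillation of BMO type. If it lies below a constant depending on $H$ but not on the manifold, then the flow exists for all time and converges exponentially to a torsion-free structure. Consequently, for initial torsion bounded by a large number $\kappa$, the energy threshold of order $\kappa^{-2(n-2)}$ due to Fadel, Loubeau, Moreno and S\'a Earp improves to order $\kappa^{-(n-2)}$.

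We then show that every $H$-structure can be deformed, inside an arbitrarily small ball, into one whose flow becomes singular in arbitrarily short time. Singularities therefore occur for every metric and in every homotopy class. The construction shows that the order $\kappa^{-(n-2)}$ is optimal, and that a torsion-free structure is stable under $W^{1,p}$-small perturbations if and only if $p\ge n$.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

An $H$-structure compatible with an oriented Riemannian manifold $(M^n,g)$ can be represented by a tensor field $\xi$, whose covariant derivative encodes the intrinsic torsion $T$. The harmonic flow of Loubeau and S\'a Earp \cite{LS} is the negative gradient flow of $\frac12\int_M|T|^2$, with $g$ held fixed. Its special cases include the isometric flow of $\Gt$-structures \cite{Gri,DGK} and the harmonic flows of almost complex structures \cite{HL} and of $\Spin(7)$-structures \cite{DLS}.

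Throughout, $M$ is closed and connected, $n\ge3$, and $H\subsetneq\SO(n)$ is closed and connected. We write $\cD(\xi)=\frac12\int_M|\nabla\xi|^2$, and $\tau(\xi_0)$ for the maximal existence time of the flow starting at $\xi_0$. We say that this flow \emph{converges} if $\tau(\xi_0)=\infty$ and $\xi(t)$ tends to a torsion-free $H$-structure, exponentially fast in every $C^l$ norm.

The behaviour at low energy is described by two theorems of Fadel, Loubeau, Moreno and S\'a Earp, which build on work of Chen--Ding \cite{CD} and He--Li \cite{HL}. The first \cite[Theorem 2.13]{FLMS} gives long-time existence, and subconvergence to a torsion-free structure, when
\begin{equation}\label{eq:old}\tag{$\ast$}
\|\nabla\xi_0\|_{L^\infty}\le\kappa
\quad\text{and}\quad
\cD(\xi_0)<\min\Big\{\varepsilon_*,\,c\Big(\arctan\frac1{2\kappa^2}\Big)^{n-2}\Big\},
\end{equation}
where $\varepsilon_*$ and $c$ depend on $(M,g)$ and $H$. The second \cite[Theorem 2.16]{FLMS} concerns homotopy classes which have energy infimum zero but contain no torsion-free structure. In such a class, small energy forces a singularity, with $\tau(\xi_0)\le c\,\cD(\xi_0)^{1/(n-2)}$. Such classes can only exist when the holonomy of $g$ reduces to $H$, and examples were given on flat tori. Fadel and Loubeau \cite[\S5.3]{FL} have recently removed the algebraic assumptions on $H$ made in \cite{FLMS}, while the sequel \cite{FFLMS} treats flows which move the metric. In this paper we weaken \eqref{eq:old} to a scale-invariant condition, find the optimal exponents in both theorems, and produce singularities with no assumption on the metric or the homotopy class.

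\medskip

Section~\ref{sec:osc} is concerned with the linear theory. Normalise $|\xi|=1$, and let $P_t$ be the heat semigroup of the rough Laplacian. The \emph{mean oscillation} of $\xi$ measures how much length it loses under $P_t$:
\[
\osc(\xi)^2=\sup_{t>0}\,\sup_M\,\big(1-|P_t\xi|^2\big).
\]
It is small when $\xi$ is $C^0$-close to a torsion-free structure, and also when the torsion has small $L^n$ norm or small entropy.

Section~\ref{sec:flow} turns to the flow. Our criterion for convergence involves no bound on the torsion or the energy, and no geometric constant of $(M,g)$.

\begin{thmx}[Theorem~\ref{thm:osc}]\label{thmA}
There is $\delta_H>0$, depending only on $H$, such that the flow converges whenever $\osc(\xi_0)\le\delta_H$.
\end{thmx}

This contains the small-entropy convergence theorems of \cite{DGK,DLS}. It also replaces the $C^2$-neighbourhood of convergent data around a torsion-free structure, found in \cite[Theorem 2.29]{FLMS}, by a $C^0$-ball of universal radius. At low energy it has the following consequence.

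\begin{thmx}[Theorem~\ref{thm:energy}]\label{thmB}
There are $\gamma_H,L_H>0$, depending only on $H$, and $\varepsilon_*=\varepsilon_*(M,g,H)>0$ such that:
\begin{itemize}
\item[(i)] if $\|\nabla\xi_0\|_{L^\infty}\le\kappa$ and $\cD(\xi_0)<\min\{\varepsilon_*,\gamma_H\kappa^{2-n}\}$, then the flow converges;
\item[(ii)] if $\cD(\xi_0)<\varepsilon_*$, then either the flow converges or $\tau(\xi_0)\le L_H\cD(\xi_0)^{2/(n-2)}$.
\end{itemize}
\end{thmx}

In the opposite direction, singularities can be created locally, starting from any structure.

\begin{thmx}[Theorem~\ref{thm:blowup}]\label{thmC}
There is $C_H>0$, depending only on $H$, with the following property. Let $\bar\xi$ be any $H$-structure on $(M,g)$ and let $x_0\in M$. For all small $r>0$, one can deform $\bar\xi$ inside $B_r(x_0)$ into an $H$-structure $\xi_r$ with
\[
\|\nabla\xi_r\|_{L^\infty}\le C_H/r
\quad\text{and}\quad
r^2/C_H\le\tau(\xi_r)\le r^2 .
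\]
If $\pi_k(\SO(n)/H)\ne0$ for some $3\le k\le n$, then $\tau\le r^2$ on a $C^1$-neighbourhood of $\xi_r$.
\end{thmx}

The last assertion applies to all proper subgroups in Berger's list except $\Un(3)$ and $\SU(3)$. For those two we obtain singularities, but we do not know whether they form for an open set of data. Theorem~\ref{thmC} shows that the preceding results are sharp, up to the values of the constants.

\begin{corx}[Corollary~\ref{cor:sharp}]
For $1\le p<n$, the initial data which blow up in finite time are $W^{1,p}$-dense in every homotopy class. If $(M,g)$ carries a torsion-free $H$-structure $\bar\xi$, then both exponents in Theorem~\ref{thmB} are optimal, even within the homotopy class of $\bar\xi$. Moreover, $\bar\xi$ has a $W^{1,p}$-neighbourhood of convergent initial data if and only if $p\ge n$.
\end{corx}

Several ideas used here come from the theory of harmonic maps. For maps defined on $\bR^n$, well-posedness of the heat flow was proved by Koch--Lamm \cite{KL} for small $L^\infty$ perturbations and by Wang \cite{Wan} for small BMO data, following Koch--Tataru \cite{KT}. For maps between closed manifolds, results like Theorem~\ref{thmB} go back to Struwe \cite{Str} and Chen--Ding \cite{CD}; Dayaprema \cite{Day} proves convergence when a Morrey norm of the differential is small, depending on the domain and target. The proof of Theorem~\ref{thmA} uses analytic versions of two probabilistic arguments: the BMO estimate for quadratic backward equations, as in Tevzadze \cite{Tev}, and Khas'minskii's lemma \cite{Kha}. It is close in spirit to Thalmaier's work \cite{Tha}, which derives gradient bounds and blow-up criteria from the quadratic variation of martingales.

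Singular harmonic map flows were first found under symmetry assumptions \cite{CG}, and symmetric shrinking solitons of the $\Gt$-flow on $\bR^7$ are constructed in \cite{IK}. Theorem~\ref{thmC} instead sets a monotonicity formula against topology, as Chen and Ding did. We also use the principle that averages of a map of small mean oscillation stay near the target, cf.\ \cite{BN}. What we add is a pointwise homotopy between the nonlinear and linear flows (Lemma~\ref{lem:compare}). It makes the obstruction local, and it can be applied to slices of $M$ and to families of solutions. Any non-zero homotopy group of $\SO(n)/H$ in degree at least three then yields a singularity, even if the degree exceeds $n$.

\bigskip
\noindent\textbf{Notation and conventions.}
All $H$-structures are smooth and compatible with $g$ and the orientation, and homotopies are taken among compatible structures. A model tensor is fixed once for each $H\subset\SO(n)$ in \S\ref{sec:model}, and dependence on $H$ includes dependence on $n$ and on this choice. The symbols $c_H$ and $c$ denote positive constants which may vary from line to line; $c_H$ depends only on $H$, whereas $c$ may also depend on $(M,g)$. We set $\Delta=-\nabla^*\nabla$ and sum repeated indices over an orthonormal frame.

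\section{Mean oscillation of $H$-structures}\label{sec:osc}

\subsection{Model tensors and torsion}\label{sec:model}

Fix an orthogonal $\SO(n)$-module $V$ of tensors and a unit vector $\xi_\circ\in V$ with stabiliser $H$. Such a pair always exists \cite[III.4]{BtD}. For $\Un(m)$, $\Gt$ and $\Spin(7)$ one can take multiples of the standard complex structure, $3$-form and $4$-form. The orbit $F\cong\SO(n)/H$ of $\xi_\circ$ is a compact submanifold of the unit sphere of $V$. Choose $d_H>0$ so that the tubular neighbourhood
\[
U=\{v\in V:\dist(v,F)<d_H\}
\]
retracts onto $F$. Let $N\subset E$ be the bundles with fibres $F\subset V$ associated with the oriented orthonormal frame bundle. Then $H$-structures are the sections of $N$, and parallel transport in $E$ preserves $N$.

As in \cite{FLMS}, we write $A\diamond v$ for the infinitesimal action of $A\in\mathfrak{so}(n)$ on $v\in V$. For $y\in F$, let $\fm_y$ be the orthogonal complement of the stabiliser algebra of $y$, so that $A\mapsto A\diamond y$ is an isomorphism $\fm_y\to T_yF$. The torsion $T$ of $\xi$ and its divergence $\Div T=\nabla_iT_i$ take values in $\fm_\xi$. By \cite[Lemmas 1.17 and 1.21]{FLMS},
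\begin{equation}\label{eq:torsion}
\nabla_i\xi=T_i\diamond\xi,\qquad
c_H^{-1}|T|\le|\nabla\xi|\le c_H|T|,\qquad
\Delta\xi=\Div T\diamond\xi+T_i\diamond\nabla_i\xi .
\end{equation}
In particular, $\cE(\xi)=\frac12\int_M|T|^2$ and $\cD(\xi)$ agree up to a factor $c_H$.

Set $Q(\xi)=-T_i\diamond\nabla_i\xi$. Since $T_i$ is recovered linearly from $\nabla_i\xi$, we have $Q(\xi)=q_\xi(\nabla_i\xi,\nabla_i\xi)$ for a smooth equivariant map $q\colon F\to V^*\otimes V^*\otimes V$. Differentiating in a frame which is parallel at a given point, we find $b\ge1$, depending only on $H$, such that
\begin{equation}\label{eq:Q}
|Q(\xi)|\le b|\nabla\xi|^2,\qquad
|\nabla Q(\xi)|\le b\big(|\nabla\xi|^3+|\nabla\xi||\nabla^2\xi|\big).
\end{equation}

\subsection{The linear heat flow}

Let $P_t$ and $p_t$ be the semigroups generated by $\Delta$ on sections of $E$ and on functions, respectively, and let $p_t(x,y)$ be the scalar heat kernel. We have $p_t1=1$ and, by Kato's inequality, $|P_tf|\le p_t|f|$. Denote by $\lambda$ the least positive eigenvalue of $-\Delta$ on $E$.

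Commuting $\nabla$ with $\Delta$ produces curvature terms of order at most one. Hence there is $c_0=c_0(M,g,H)\ge1$ such that every smooth time-dependent section $v$ of $E$ satisfies
\begin{equation}\label{eq:bochner}
(\partial_t-\Delta)|\nabla v|^2\le
2\langle\nabla(\partial_t-\Delta)v,\nabla v\rangle-2|\nabla^2v|^2+c_0\big(|\nabla v|^2+|v|^2\big).
\end{equation}
For small $t$, the Li--Yau estimate \cite[Corollary 3.1]{LY} bounds $p_t(x,y)$ by a dimensional constant times $t^{-n/2}\exp(-d(x,y)^2/5t)$. We may therefore fix $t_M=t_M(M,g,H)>0$ such that
\begin{equation}\label{eq:kernel}
c_0t_M\le\tfrac14
\qquad\text{and}\qquad
p_t(x,y)\le c_H\big(\sqrt t+d(x,y)\big)^{-n}\quad\text{for }0<t\le t_M .
\end{equation}

Since $(\partial_s-\Delta)|P_sf|^2=-2|\nabla P_sf|^2$ for a smooth section $f$, Duhamel's formula gives
\begin{equation}\label{eq:var}
\Var_t(f):=p_t|f|^2-|P_tf|^2=2\int_0^tp_{t-s}|\nabla P_sf|^2\,ds .
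\end{equation}

\begin{definition}
For $0<\theta\le\infty$, the \emph{mean oscillation of $f$ up to time $\theta$} is
\[
\osc_\theta(f)=\sup_{0<t<\theta}\|\Var_t(f)\|_{L^\infty}^{1/2}.
\]
We abbreviate $\osc=\osc_\infty$.
\end{definition}

For an $H$-structure, $\Var_t(\xi)=1-|P_t\xi|^2$. Rescaling the metric, and $\xi$ with it, only reparametrises $t$, so $\osc(\xi)$ is scale-invariant.

\begin{lemma}\label{lem:var}
Let $\xi$ be an $H$-structure.
\begin{itemize}
\item[(i)] $\osc(\xi)\le\|\xi-f\|_{L^\infty}$ for every parallel section $f$ of $E$.
\item[(ii)] $\dist(P_t\xi(x),N_x)^2\le\Var_t(\xi)(x)$ for all $x\in M$ and $t\ge0$.
\item[(iii)] $\Var_t(\xi)\le4t\,p_t|\nabla\xi|^2+t$ for $0\le t\le t_M$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:var}, $\Var_t(\xi)=\Var_t(\xi-f)\le p_t|\xi-f|^2$.

(ii) The fibrewise convex hull of $N$ is closed and invariant under parallel transport. By Hamilton's maximum principle \cite[\S4]{Ham86}, it is preserved by the heat equation. Thus $v=P_t\xi(x)$ is a convex combination $\sum a_iy_i$ of points $y_i\in N_x$. As $|y_i|=1$, we have $\sum a_i|y_i-v|^2=1-|v|^2$, so $|y_i-v|^2\le1-|v|^2$ for some $i$.

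(iii) From \eqref{eq:bochner}, the bound $|P_s\xi|\le1$ and the maximum principle, we get
\[
|\nabla P_s\xi|^2\le\exp(c_0s)\big(p_s|\nabla\xi|^2+c_0s\big)\le2p_s|\nabla\xi|^2+\tfrac12
\qquad(s\le t_M).
\]
Now insert this in \eqref{eq:var}.
\end{proof}

\subsection{Comparison with norms of the torsion}

At large times, the oscillation is controlled by the energy alone.

\begin{proposition}\label{prop:compare}
For every $H$-structure $\xi$ and every $0<\theta\le t_M$,
\begin{equation}\label{eq:entropy}
\osc(\xi)^2\le4\sup_{0<t\le\theta}\big\|t\,p_t|\nabla\xi|^2\big\|_{L^\infty}+\theta+c\,\theta^{1-n/2}\cD(\xi).
\end{equation}
In particular, if $\cD(\xi)^{2/n}\le t_M$, then
\begin{equation}\label{eq:Ln}
\osc(\xi)^2\le c_H\|\nabla\xi\|_{L^n}^2+c\,\cD(\xi)^{2/n}.
\end{equation}
\end{proposition}

\begin{proof}
Let $f$ be the $L^2$-projection of $\xi$ onto the parallel sections of $E$. Put $v=P_s\xi-f$ and $h=|\nabla v|^2+|v|^2$. The spectral theorem gives $\|h(s)\|_{L^1}\le c\exp(-2\lambda s)\cD(\xi)$, and \eqref{eq:bochner} gives $(\partial_s-\Delta)h\le c_0h$. With $\sigma=\min\{s,t_M\}$, it follows from \eqref{eq:kernel} that
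\[
|\nabla P_s\xi|^2\le h(s)\le2p_\sigma h(s-\sigma)
\le c\,\sigma^{-n/2}\exp(-2\lambda s)\cD(\xi)\le c\,s^{-n/2}\cD(\xi)
\]
for all $s>0$. Since $n\ge3$, for $t\ge\theta$ we obtain
\[
\Var_t(\xi)=p_{t-\theta}\Var_\theta(\xi)+2\int_\theta^tp_{t-s}|\nabla P_s\xi|^2ds
\le\|\Var_\theta(\xi)\|_{L^\infty}+c\,\theta^{1-n/2}\cD(\xi).
\]
Together with Lemma~\ref{lem:var}(iii), this proves \eqref{eq:entropy}.

For \eqref{eq:Ln}, we may assume $\cD(\xi)>0$ and take $\theta=\cD(\xi)^{2/n}$. By Jensen's inequality and \eqref{eq:kernel}, $t\,p_t|\nabla\xi|^2\le t\,(p_t|\nabla\xi|^n)^{2/n}\le c_H\|\nabla\xi\|_{L^n}^2$.
\end{proof}

\begin{remark}
The entropy at scale $\sigma$ used in \cite{DGK,DLS} is $\sup_{t\le\sigma}\|t\,p_t|T|^2\|_{L^\infty}$. It controls the energy, as one sees by integrating over $M$ at $t=\sigma$. So \eqref{eq:entropy}, with $\theta=\cD(\xi)^{2/n}$, shows that small entropy implies small mean oscillation.
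\end{remark}

\begin{example}[Small oscillation and large energy]
Let $\bar\xi$ be torsion-free. Choose a section $A$ of $\fm_{\bar\xi}$ and a function $h$ with $dh\otimes A\not\equiv0$, and set $\xi_l=\exp(\sin(lh)A).\bar\xi$. By Lemma~\ref{lem:var}(i), $\osc(\xi_l)\le c_H\|A\|_{L^\infty}$ for all $l$. On the other hand, $\cD(\xi_l)$ grows like $l^2$, so the entropy is unbounded as well.
\end{example}

\section{Convergence and singularities of the harmonic flow}\label{sec:flow}

The harmonic flow is the equation $\partial_t\xi=\Div T\diamond\xi$. By \eqref{eq:torsion}, it takes the semilinear form
\begin{equation}\label{eq:HF}\tag{HF}
(\partial_t-\Delta)\xi=Q(\xi),\qquad\xi(0)=\xi_0 .
\end{equation}
Along a solution we write $e(t)=|\nabla\xi(t)|^2$.

\subsection{Review of basic properties}

Problem \eqref{eq:HF} has a unique smooth solution on a maximal interval $[0,\tau(\xi_0))$, and $e$ is unbounded if $\tau(\xi_0)<\infty$. If $e$ is bounded, then all derivatives of $\xi$ are bounded uniformly in time. See \cite{LS} and \cite[\S\S2.1, 2.5]{FLMS}; these facts are also instances of the standard theory of semilinear parabolic systems. By \cite[Corollary 1.30]{FLMS},
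\begin{equation}\label{eq:energy}
\partial_t|T|^2=2\langle\nabla_i\Div T,T_i\rangle,
\qquad\text{so that}\qquad
\frac d{dt}\cE(\xi(t))=-\|\Div T\|_{L^2}^2 .
\end{equation}
Combining \eqref{eq:Q} and \eqref{eq:bochner} with $2be|\nabla^2\xi|\le\frac12b^2e^2+2|\nabla^2\xi|^2$ gives a Bochner inequality whose leading constant is independent of $(M,g)$:
\begin{equation}\label{eq:bochnerHF}
(\partial_t-\Delta)e\le3b^2e^2+c_0(e+1).
\end{equation}
We shall need continuous dependence on the initial data.

\begin{lemma}\label{lem:cont}
Suppose $\tau(\xi_0)>t_1$. If $\zeta_0$ is an $H$-structure sufficiently $C^1$-close to $\xi_0$, then $\tau(\zeta_0)>t_1$. Moreover, $\sup_{t\le t_1}\|\zeta(t)-\xi(t)\|_{C^1}\to0$ as $\zeta_0\to\xi_0$ in $C^1$.
\end{lemma}

\begin{proof}
Let $C$ denote constants depending on $t_1$ and on the solution $\xi$. For $t\le t_1$ we have $\|P_tf\|_{C^1}\le C\|f\|_{C^1}$ and $\|P_tf\|_{C^1}\le Ct^{-1/2}\|f\|_{C^0}$. These follow from \eqref{eq:bochner} and the maximum principle, applied to $|\nabla v|^2+|v|^2$ and $t|\nabla v|^2+|v|^2$ with $v=P_tf$.

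Put $a(t)=\|\zeta(t)-\xi(t)\|_{C^1}$. As long as $a\le1$, we have $|Q(\zeta)-Q(\xi)|\le Ca$, and so
\[
a(t)\le Ca(0)+C\int_0^t(t-s)^{-1/2}a(s)\,ds .
\]
The singular Gronwall inequality \cite[Lemma 7.1.1]{Hen} gives $a(t)\le Ca(0)$. If $a(0)$ is small, then $a$ cannot reach $1$ by time $t_1$, and both claims follow.
\end{proof}

We also use the following form of the monotonicity formula of Struwe and Hamilton \cite{Str,Ham93b}. It is essentially \cite[Theorem A.2]{FLMS}. We prove it in Appendix~\ref{app}, in order to cover all $H$ and to keep track of the leading constant.

\begin{proposition}[Almost-monotonicity]\label{prop:mono}
After decreasing $t_M$, every solution of \eqref{eq:HF} satisfies
\[
(t_0-t)\,p_{t_0-t}e(t)\le c_H\,t_0\,p_{t_0}e(0)+c\,(1+\cD(\xi_0))\,t_0
\]
pointwise on $M$, whenever $0\le t<t_0\le t_M$ and $t<\tau(\xi_0)$.
\end{proposition}

\subsection{Long-time existence under small mean oscillation}

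\begin{theorem}\label{thm:osc}
Set $\delta_H=1/(7b)$, with $b$ as in \eqref{eq:Q}. Let $0<\theta\le\infty$ and suppose that $\delta:=\osc_\theta(\xi_0)\le\delta_H$. Then $\tau(\xi_0)\ge\theta$ and, for $0<t<\theta$,
\begin{equation}\label{eq:main}
\|\xi(t)-P_t\xi_0\|_{L^\infty}\le2b\delta^2,
\qquad
\|\nabla\xi(t)\|_{L^\infty}^2\le\frac{8\delta^2}{\min\{t,t_M\}}+1 .
\end{equation}
If $\theta=\infty$, then the flow converges.
\end{theorem}

\begin{proof}
We first work on the interval $I=[0,\min\{\theta,\tau(\xi_0)\})$.

\smallskip
\emph{Step 1: an integral bound.} The function
\[
K(t)=\sup_{0\le t'\le t}\Big\|\int_0^{t'}p_{t'-s}e(s)\,ds\Big\|_{L^\infty}
\]
is continuous and non-decreasing on $I$, with $K(0)=0$. Let $w(t)=\xi(t)-P_t\xi_0=\int_0^tP_{t-s}Q(\xi(s))\,ds$. By Kato's inequality and \eqref{eq:Q}, $|w(t)|\le bK(t)$. Next, apply Duhamel's formula to
\[
(\partial_t-\Delta)|w|^2=2\langle w,Q(\xi)\rangle-2|\nabla w|^2 .
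\]
Since $w(0)=0$ and $|w(t)|^2\ge0$, this gives
\[
\int_0^tp_{t-s}|\nabla w(s)|^2ds\le\int_0^tp_{t-s}\langle w,Q(\xi)\rangle(s)\,ds\le b^2K(t)^2 .
\]
Now use the triangle inequality for $\nabla\xi=\nabla P_s\xi_0+\nabla w$ in $L^2$ of the measure $p_{t-s}(x,y)\,dy\,ds$. By \eqref{eq:var}, we find
\[
K^{1/2}\le\delta/\sqrt2+bK\qquad\text{on }I .
\]
As $\delta\le1/(7b)$, this excludes the value $K^{1/2}=1/(2b)$. By continuity, $bK^{1/2}<\frac12$ on $I$, and therefore
\begin{equation}\label{eq:K}
K\le2\delta^2 .
\end{equation}
The first estimate in \eqref{eq:main} follows on $I$.

\smallskip
\emph{Step 2: the gradient bound.} By \eqref{eq:bochnerHF}, the function $u=e+1$ satisfies $(\partial_t-\Delta)u\le(3b^2e+c_0)u$. Set
\[
\ell(t)=\min\{t,t_M\},\qquad\mu(t)=\sup_{0\le s\le t}\ell(s)\|u(s)\|_{L^\infty}.
\]
Fix $t>0$ in $I$ and write $\ell=\ell(t)$ and $\mu=\mu(t)$. For $s\in[t-\ell/2,t]$ we have $\ell(s)\ge\ell/2$, hence $u(s)\le2\mu/\ell$. For such $s$, Duhamel's formula on $[s,t]$ and \eqref{eq:K} give
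\[
u(t)\le p_{t-s}u(s)+\frac{2\mu}\ell\Big(6b^2\delta^2+\frac{c_0\ell}2\Big)
\le p_{t-s}e(s)+1+\frac\mu{2\ell},
\]
because $12b^2\delta^2\le\frac14$ and $c_0\ell\le\frac14$. Averaging over $s$ and using \eqref{eq:K} again, we get
\[
\ell(t)\|u(t)\|_{L^\infty}\le4\delta^2+\ell(t)+\tfrac12\mu(t).
\]
The right-hand side is non-decreasing in $t$, so $\mu(t)\le8\delta^2+2\ell(t)$. This is the second estimate in \eqref{eq:main} on $I$. In particular $e$ is bounded on $M\times I$, which forces $\tau(\xi_0)\ge\theta$.

\smallskip
\emph{Step 3: convergence.} Let $\theta=\infty$. Integrating $\int_0^tp_{t-s}e(s)\,ds\le2\delta^2$ over $M$ gives $\int_0^\infty\cD(\xi(s))\,ds\le\delta^2\Vol(M)$. Since $\cE(t):=\cE(\xi(t))$ is non-increasing, it tends to zero. For $t\ge1$, Step 2 and \eqref{eq:bochnerHF} give $(\partial_t-\Delta)e\le c$. Hence
\[
e(t)\le p_\sigma e(t-\sigma)+c\sigma\le c\,\sigma^{-n/2}\cE(t-1)+c\sigma
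\qquad(t\ge2,\ 0<\sigma\le t_M).
\]
Letting $t\to\infty$ and then $\sigma\to0$, we see that $\|e(t)\|_{L^\infty}\to0$. By the spectral theorem and \eqref{eq:HF},
\[
\lambda\|\nabla\xi\|_{L^2}^2\le\|\Delta\xi\|_{L^2}^2
\le2\|\partial_t\xi\|_{L^2}^2+2b^2\|e\|_{L^\infty}\|\nabla\xi\|_{L^2}^2 .
\]
For large $t$ the last term can be absorbed. Since $\|\partial_t\xi\|_{L^2}^2\le-c_H\cE'$ by \eqref{eq:energy}, we obtain $\cE\le-c\,\cE'$, so $\cE$ decays exponentially. Moreover, $\int_t^{t+1}\|\partial_s\xi\|_{L^2}ds\le c_H\cE(t)^{1/2}$, so $\xi(t)$ converges exponentially in $L^2$. Interpolation with the uniform bounds on all derivatives gives exponential convergence in every $C^l$. The limit is a section of $N$ with zero energy.
\end{proof}

\begin{corollary}\label{cor:basic}
\leavevmode
\begin{itemize}
\item[(i)] If $\bar\xi$ is torsion-free and $\|\xi_0-\bar\xi\|_{L^\infty}\le\delta_H$, then the flow converges, and $\|\xi(t)-\bar\xi\|_{L^\infty}\le2\|\xi_0-\bar\xi\|_{L^\infty}$ for all $t$.
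\item[(ii)] If $\|\nabla\xi_0\|_{L^\infty}\le\kappa$, then $\tau(\xi_0)\ge\min\{t_M,\delta_H^2/(4\kappa^2+1)\}$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:var}(i) and Theorem~\ref{thm:osc}, since $|P_t\xi_0-\bar\xi|\le\|\xi_0-\bar\xi\|_{L^\infty}$ and $2b\delta^2\le\delta$. For (ii), Lemma~\ref{lem:var}(iii) gives $\osc_\theta(\xi_0)^2\le(4\kappa^2+1)\theta$ when $\theta\le t_M$.
\end{proof}

\subsection{Long-time existence under small energy}

\begin{theorem}\label{thm:energy}
There are $\gamma_H,L_H>0$, depending only on $H$, and $\varepsilon_*=\varepsilon_*(M,g,H)>0$ such that the flow converges whenever $\cD(\xi_0)<\varepsilon_*$ and one of the following holds:
\begin{itemize}
\item[(i)] $\|\nabla\xi_0\|_{L^n}^n\le2\gamma_H$, which is the case if $\|\nabla\xi_0\|_{L^\infty}\le\kappa$ and $\cD(\xi_0)\le\gamma_H\kappa^{2-n}$;
\item[(ii)] $\tau(\xi_0)>L_H\cD(\xi_0)^{2/(n-2)}$.
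\end{itemize}
\end{theorem}

\begin{remark}
The theorem has content exactly when $(M,g)$ carries a torsion-free $H$-structure. Indeed, if $\cD(\xi_i)\to0$, then a subsequence converges in $L^2$ to a parallel section of $E$, which takes values in $N$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Write $\varepsilon=\cD(\xi_0)$, which we may assume positive.

(i) By \eqref{eq:Ln}, $\osc(\xi_0)^2\le c_H\gamma_H^{2/n}+c\,\varepsilon_*^{2/n}$. Choose $\gamma_H$ and $\varepsilon_*$ so that each term is at most $\delta_H^2/2$, and apply Theorem~\ref{thm:osc}. The special case follows from $\|\nabla\xi_0\|_{L^n}^n\le2\kappa^{n-2}\varepsilon$.

(ii) Put $t_1=L_H\varepsilon^{2/(n-2)}$ and $\theta=\varepsilon^{2/n}$. Given $L_H$, we can take $\varepsilon_*\le1$ so small that $t_1+\theta\le t_M$. For $0<\sigma\le\theta$, Proposition~\ref{prop:mono} and \eqref{eq:kernel} give
\[
\sigma p_\sigma e(t_1)\le c_H(t_1+\sigma)^{1-n/2}\varepsilon+c(t_1+\sigma)
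\le c_HL_H^{1-n/2}+c(t_1+\theta).
\]
Also $\cD(\xi(t_1))\le c_H\varepsilon$, by \eqref{eq:energy}. Hence \eqref{eq:entropy} yields
\[
\osc(\xi(t_1))^2\le c_HL_H^{1-n/2}+c(t_1+\theta),
\]
with constants independent of $L_H$. Choose $L_H$ large and then $\varepsilon_*$ small, so that this is at most $\delta_H^2$. Theorem~\ref{thm:osc} then applies to $\xi(t_1)$.
\end{proof}

\subsection{Finite-time singularities in every homotopy class}

The only topological input is the following fact.

\begin{lemma}\label{lem:top}
There is $k\ge3$ such that $\pi_k(F)\ne0$.
\end{lemma}

\begin{proof}
A compact connected Lie group $G$ has the rational homotopy groups of a product of odd-dimensional spheres of total dimension $\dim G$ \cite{Ser}. Thus $\dim G=\sum_kk\rank\pi_k(G)$. Since $\dim H<\dim\SO(n)$, there is $k$ with $\rank\pi_k(H)<\rank\pi_k(\SO(n))$. As $\pi_1(\SO(n))$ and $\pi_2(\SO(n))$ are finite, $k\ge3$. The exact sequence $\pi_k(H)\to\pi_k(\SO(n))\to\pi_k(F)$ gives the claim.
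\end{proof}

Let $k_H$ denote the least such $k$.

\begin{theorem}\label{thm:blowup}
There is $C_H>0$, depending only on $H$, such that the following holds. For every $H$-structure $\bar\xi$ on $(M,g)$, every $x_0\in M$ and all sufficiently small $r>0$, there is an $H$-structure $\xi_r$ such that:
\begin{itemize}
\item[(i)] $\xi_r=\bar\xi$ on $M\setminus B_r(x_0)$, and $\xi_r$ is homotopic to $\bar\xi$ relative to this set;
\item[(ii)] $\|\nabla\xi_r\|_{L^\infty}\le C_H/r$;
\item[(iii)] $r^2/C_H\le\tau(\xi_r)\le r^2$.
\end{itemize}
If $k_H\le n$, then $\tau(\zeta)\le r^2$ for every $H$-structure $\zeta$ sufficiently $C^1$-close to $\xi_r$.
\end{theorem}

\begin{example}[Berger's list]
For $\Gt\subset\SO(7)$ and $\Spin(7)\subset\SO(8)$, we have $F\cong\mathbb{RP}^7$ and $k_H=7$. The homotopy sequence of $H\to\SO(n)\to F$ gives the following further cases with $k_H\le n$.
\begin{itemize}
\item For $\Un(2),\SU(2)\subset\SO(4)$, the map $\pi_3(H)=\mathbb Z\to\pi_3(\SO(4))=\mathbb Z^2$ is not onto, so $k_H=3$.
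\item For $\Un(m),\SU(m)\subset\SO(2m)$ with $m\ge4$, we have $\pi_5(H)\ne0=\pi_5(\SO(2m))$, so $k_H\le6$.
\item For $\Sp(m),\Sp(m)\Sp(1)\subset\SO(4m)$ with $m\ge2$, we have $\pi_4(H)\ne0=\pi_4(\SO(4m))$, so $k_H\le5$.
\end{itemize}
For $\Un(3),\SU(3)\subset\SO(6)$, the fibres are $\mathbb{CP}^3$ and $\mathbb{RP}^7$, so $k_H=7>n$. Here $\pi_6(F)=0$, so the earlier construction on tori is unavailable, cf.\ \cite[Remark 2.18]{FLMS}. The proof below finds a singular solution in an explicit one-parameter family.
\end{example}

The key point is that the path $\nu\mapsto P_{(1-\nu)t}\,\xi(\nu t)$ joins the linear evolution $P_t\xi_0$ to the nonlinear one $\xi(t)$. At a given point, a single weighted energy of the initial data keeps this path near $N$, however large the solution may be elsewhere.

\begin{lemma}[Comparison with the linear flow]\label{lem:compare}
There is $\eta_H>0$, depending only on $H$, and for each $D_0>0$ there is $t_*=t_*(M,g,H,D_0)\in(0,t_M]$, with the following property. Suppose that $\cD(\xi_0)\le D_0$, that $0\le t\le t_*$ and $t<\tau(\xi_0)$, and that $x\in M$ satisfies $t\,p_t|\nabla\xi_0|^2(x)\le\eta_H$. Then
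\[
\dist\big(P_{(1-\nu)t}\,\xi(\nu t)(x),N_x\big)<d_H\qquad\text{for all }\nu\in[0,1].
\]
\end{lemma}

\begin{proof}
Let $\sigma=(1-\nu)t$, which we may assume positive. By Lemma~\ref{lem:var}(ii), (iii) and Proposition~\ref{prop:mono}, the square of the distance is at most
\[
4\sigma\,p_\sigma e(\nu t)(x)+\sigma\le c_H\eta_H+c(1+D_0)t_* .
\]
Choose $\eta_H$ and $t_*$ so that each of the last two terms is less than $d_H^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Put $k=k_H$, $m=\min\{k,n\}\ge3$ and $j=k-m$. Let $D^i$ be the closed unit ball of $\bR^i$, where $D^0$ is a point with empty boundary. Fix a smooth map $f\colon\bR^m\times\bR^j\to F$ which equals $\xi_\circ$ outside a compact subset of the interior of $D^m\times D^j$, and which represents a non-zero element of $\pi_k(F,\xi_\circ)$. This choice depends only on $H$. We use the first $m$ variables as directions in $M$ and the other $j$ as parameters.

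\smallskip
\emph{Step 1: a family of initial data.} For $z=(z',z'')\in\bR^{n-m+1}\times\bR^{m-1}=\bR^n$, set
\[
\psi(z)=\big(|z'|-\tfrac12,\,z''\big)\in\bR^m .
\]
Then $|\psi|$ is the distance to a round sphere of codimension $m$ and radius $\frac12$. The map $\psi$ is $1$-Lipschitz, and it is smooth where $|\psi|<\frac12$. Let $\epsilon\in(0,\frac18]$ be a constant, to be fixed in Step 2. Until then, the constants $c_H$ do not depend on $\epsilon$.

Near $x_0$, trivialise $E$ by an orthonormal frame adapted to $\bar\xi$. Then $N_x=F$, $\bar\xi\equiv\xi_\circ$, and the connection form is bounded. Identify $T_{x_0}M$ with $\bR^n$ and put $\chi(z)=\exp_{x_0}(rz)$ for $|z|\le1$. We take $r$ so small that $\chi$ multiplies distances by factors between $r/2$ and $2r$. For $s\in D^j$, define an $H$-structure $\xi_{r,s}$ by
\[
\xi_{r,s}(\chi(z))=f\big(\psi(z)/\epsilon,\,s\big),\qquad
\xi_{r,s}=\bar\xi\quad\text{outside }B_r(x_0).
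\]
This is a smooth family. Its members equal $\bar\xi$ outside the tube $W=\chi(\{|\psi|\le\epsilon\})$, and $\xi_{r,s}=\bar\xi$ everywhere if $s\in\partial D^j$. For small $r$,
\begin{equation}\label{eq:tube}
|\nabla\xi_{r,s}|\le\frac{c_H}{\epsilon r},\qquad
\Vol(W)\le c_H\epsilon^mr^n,\qquad
\int_W|\nabla\xi_{r,s}|^2\le c_H\epsilon^{m-2}r^{n-2}.
\end{equation}
Replacing $\psi$ by $\psi+(\nu,0)$, for $\nu\in[0,1]$, gives a homotopy from $\xi_{r,s}$ to $\bar\xi$ which is constant outside $\chi(\{|z|\le\frac34\})$. It is continuous, and can be smoothed by Whitney approximation. So each $\xi_{r,s}$ satisfies (i).

\smallskip
\emph{Step 2: estimates on the boundary of a cylinder.} For $y\in\bR^m$ with $|y|\le\frac14$, put
\[
z(y)=\big((\tfrac12+y_1,0,\dots,0),(y_2,\dots,y_m)\big),\qquad x(y)=\chi(z(y)).
\]
This parametrises a disc transverse to the tube, and $\psi(z(y))=y$. Consider the $k$-cell $Y=\frac14D^m\times D^j$ and the $(k+1)$-cell $Z=Y\times[0,r^2]$. The sphere $\partial Z$ is the union of the base $Y\times\{0\}$ and
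\[
\Sigma=\big(\partial Y\times[0,r^2]\big)\cup\big(Y\times\{r^2\}\big).
\]
Let $(y,s,t)\in\Sigma$ with $t>0$. Either $s\in\partial D^j$, in which case $\xi_{r,s}=\bar\xi$, or else $|y|=\frac14$ or $t=r^2$. In the latter two cases $\sqrt t+d(x(y),W)\ge r/16$, so \eqref{eq:kernel} gives $p_t(x(y),\cdot)\le c_Hr^{-n}$ on $W$. In all cases, \eqref{eq:tube} implies
\[
t\,p_t|\nabla\xi_{r,s}|^2(x(y))\le r^2\|\nabla\bar\xi\|_{L^\infty}^2+c_H\epsilon^{m-2}.
\]
Similarly, from $|P_t\xi_{r,s}-\bar\xi|\le|P_t\bar\xi-\bar\xi|+p_t|\xi_{r,s}-\bar\xi|$ we get
\[
|P_t\xi_{r,s}-\bar\xi|(x(y))\le r^2\|\Delta\bar\xi\|_{L^\infty}+c_H\epsilon^m .
\]
Both left-hand sides vanish at the points of $\Sigma$ with $t=0$. Since $m\ge3$, we can fix $\epsilon$, depending only on $H$, so that for all small $r$
\begin{equation}\label{eq:good}
t\,p_t|\nabla\xi_{r,s}|^2(x(y))\le\frac{\eta_H}2
\quad\text{and}\quad
|P_t\xi_{r,s}-\bar\xi|(x(y))\le\frac{d_H}2
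\qquad\text{on }\Sigma .
\end{equation}
Put $D_0=\cD(\bar\xi)+2$ and let $t_*$ be given by Lemma~\ref{lem:compare}. For small $r$ we also have $r^2\le t_*$ and $\cD(\xi_{r,s})\le D_0-1$.

\smallskip
\emph{Step 3: the obstruction.} Let $(\zeta_s)_{s\in D^j}$ be a $C^1$-continuous family of $H$-structures. Assume it is uniformly so $C^1$-close to $(\xi_{r,s})$ that
\begin{equation}\label{eq:perturb}
\cD(\zeta_s)\le D_0,\qquad
\|\zeta_s-\xi_{r,s}\|_{L^\infty}<\frac{d_H}2,\qquad
t\,p_t|\nabla\zeta_s|^2(x(y))\le\eta_H\ \text{ on }\Sigma .
\end{equation}
We claim that $\tau(\zeta_s)\le r^2$ for some $s$.

Suppose not, and let $\zeta_s(t)$ be the corresponding solutions. Using the trivialisation, define
\[
\Phi_\nu\colon Z\to V,\qquad
\Phi_\nu(y,s,t)=P_{(1-\nu)t}\,\zeta_s(\nu t)(x(y)),\qquad\nu\in[0,1].
\]
This is jointly continuous in all variables, by Lemma~\ref{lem:cont} and the strong continuity of $P_t$ on continuous sections. Each $\Phi_\nu$ maps $\partial Z$ into $U$: on the base its values $\zeta_s(x(y))$ lie in $F$, and on $\Sigma$ we apply Lemma~\ref{lem:compare}. Moreover, $\Phi_1$ maps the whole cell $Z$ into $F$. Hence $\Phi_0|_{\partial Z}$ is null-homotopic in $U$.

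Now define a continuous map $\Psi\colon\partial Z\to F$ by $\Psi(y,s,0)=f(y/\epsilon,s)$ on the base and $\Psi=\xi_\circ$ on $\Sigma$. By \eqref{eq:good}, \eqref{eq:perturb} and the fact that $P_t$ is a contraction in $L^\infty$, we have $|\Phi_0-\Psi|<d_H$ on $\partial Z$. The linear homotopy between these two maps therefore stays in $U$. So $\Psi$ is null-homotopic in $U$, and hence in its retract $F$. But $\Psi$ represents $\pm[f]\ne0$ in $\pi_k(F,\xi_\circ)$. This contradiction proves the claim.

\smallskip
\emph{Step 4: conclusion.} Apply the claim to $\zeta_s=\xi_{r,s}$, and let $\xi_r$ be a member of this family with $\tau(\xi_r)\le r^2$. Property (ii) follows from \eqref{eq:tube}, and the lower bound in (iii) then follows from Corollary~\ref{cor:basic}(ii), after enlarging $C_H$. If $k_H\le n$, then $j=0$ and the family has a single member, so the claim is the final assertion of the theorem.
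\end{proof}

\subsection{Optimality and stability of torsion-free structures}

\begin{corollary}\label{cor:sharp}
\leavevmode
\begin{itemize}
\item[(i)] For every $t>0$ and $1\le p<n$, the $H$-structures with $\tau\le t$ are $W^{1,p}$-dense in every homotopy class.
\end{itemize}
Suppose now that $\bar\xi$ is a torsion-free $H$-structure on $(M,g)$.
\begin{itemize}
\item[(ii)] There is $\Gamma_H>0$, depending only on $H$, such that for all large $\kappa$ some $\xi_0$ homotopic to $\bar\xi$ satisfies
\[
\|\nabla\xi_0\|_{L^\infty}\le\kappa,\qquad
\cD(\xi_0)\le\Gamma_H\kappa^{2-n},\qquad
\Gamma_H^{-1}\cD(\xi_0)^{2/(n-2)}\le\tau(\xi_0)<\infty .
\]
\item[(iii)] Let $1\le p\le\infty$. The flow converges for all initial data in some $W^{1,p}$-neighbourhood of $\bar\xi$ if and only if $p\ge n$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) For any $H$-structure $\bar\xi$, Theorem~\ref{thm:blowup} gives $\|\xi_r-\bar\xi\|_{W^{1,p}}=O(r^{n/p-1})$ as $r\to0$.

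(ii) Take $\xi_0=\xi_r$ with $r=C_H/\kappa$. Its torsion vanishes outside $B_r(x_0)$, so $\cD(\xi_0)\le c_H\kappa^2r^n\le c_H\kappa^{2-n}$. Also $\tau(\xi_0)\ge C_H\kappa^{-2}\ge c_H^{-1}\cD(\xi_0)^{2/(n-2)}$.

(iii) If $p\ge n$, then $\nabla\xi_0=\nabla(\xi_0-\bar\xi)$ is small in $L^n$ and in $L^2$ on a small $W^{1,p}$-neighbourhood of $\bar\xi$, so Theorem~\ref{thm:energy}(i) applies. If $p<n$, part (i) gives singular solutions starting in every neighbourhood.
\end{proof}

Thus, on every $(M,g)$ with a torsion-free $H$-structure and for all large $\kappa$, the best energy threshold for long-time existence lies between $\gamma_H\kappa^{2-n}$ and $\Gamma_H\kappa^{2-n}$. Neither constant depends on the manifold.

\appendix
\section{Proof of the almost-monotonicity formula}\label{app}

We follow the method of \cite{Ham93b} and \cite[Appendix A]{FLMS}.

\begin{proof}[Proof of Proposition~\ref{prop:mono}]
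Fix $x\in M$ and write
\[
\sigma=t_0-t,\quad G=p_\sigma(x,\cdot),\quad X=\nabla\log G,\quad
S_{ij}=\langle T_i,T_j\rangle,\quad\Theta(t)=\sigma\int_M|T|^2G .
\]
The Bianchi-type identity \cite[Corollary 1.39]{FLMS} says that $\nabla_iT_j-\nabla_jT_i-[T_j,T_i]-R_{ji}$ is orthogonal to $\fm_\xi$, where $R$ is the curvature of $g$. Pairing it with $T_i$ and using $\langle T_i,[T_j,T_i]\rangle=0$, we obtain
\[
\nabla_iS_{ij}=\langle\Div T,T_j\rangle+\tfrac12\nabla_j|T|^2+\rho_j,
\qquad\rho_j=\langle T_i,R_{ji}\rangle .
\]
Combine this with \eqref{eq:energy} and $\partial_tG=-\Delta G$, and integrate by parts:
\begin{align*}
\frac d{dt}\int_M|T|^2G
&=-2\int_M\big(|\Div T|^2+\langle\Div T,T_X\rangle\big)G+\int_M\langle\nabla|T|^2,\nabla G\rangle\\
&=-2\int_M\big(|\Div T+T_X|^2+\langle S,\nabla^2\log G\rangle+\rho(X)\big)G .
\end{align*}
Since $S$ has trace $|T|^2$, it follows that
\begin{equation}\label{eq:Theta}
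\Theta'\le-2\sigma\int_M\Big\langle S,\nabla^2\log G+\frac g{2\sigma}\Big\rangle G+c\,\sigma\int_M|T||X|G .
\end{equation}

Hamilton's matrix Harnack estimate \cite[Theorem 4.3]{Ham93a} provides constants $B$ and $c$, depending on $(M,g)$, such that for $0<\sigma\le1$
\[
\nabla^2\log G+\frac g{2\sigma}\ge-c\Big(1+\log\frac B{\sigma^{n/2}G}\Big)g .
\]
As $-G\log G\le1$, this implies
\begin{equation}\label{eq:harnack}
G\Big(\nabla^2\log G+\frac g{2\sigma}\Big)\ge-c\big(1+(1+|\log\sigma|)G\big)g .
\end{equation}
Taking the trace and integrating, we get $\int_M|X|^2G=-\int_MG\,\Delta\log G\le c/\sigma$. By Cauchy--Schwarz, the last term of \eqref{eq:Theta} is then at most $c\,\Theta^{1/2}\le c(1+\Theta)$. For the first term we use \eqref{eq:harnack}, $S\ge0$ and the monotonicity of $\cE$. Altogether,
\[
\Theta'\le c\,(1+|\log\sigma|)\,\Theta+c\,(1+\cE(\xi_0)).
\]
Decrease $t_M$ so that $c\int_0^{t_M}(1+|\log\sigma|)\,d\sigma\le\log2$. Gronwall's inequality gives $\Theta(t)\le2\Theta(0)+c(1+\cE(\xi_0))t_0$, and the proposition follows from \eqref{eq:torsion}.
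\end{proof}

\end{document}
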